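\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dfa}{\textsc{1dfa}}
\newcommand{\nfa}{\textsc{1nfa}}
\newcommand{\tdfa}{\textsc{2dfa}}
\newcommand{\cnfg}{\textsc{Cnfg}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cyc}{\mathcal{C}}
\newcommand{\reads}[1]{\xrightarrow{\,#1\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Direct Conversion of Nondeterministic Automata into
Parikh Equivalent Deterministic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}\small\noindent
\textbf{Abstract.}
Lavado, Pighizzini, and Seki showed that, over a fixed alphabet, every
$n$-state nondeterministic automaton is Parikh equivalent to a deterministic
one with $e^{O(\sqrt{n\ln n})}$ states, that this is optimal, and that
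polynomially many states suffice if every accepted word contains two different
letters. Their proof rests on the Kopczy\'nski--To normal form for Parikh
images.

We give a short proof which needs no normal form and no linear algebra. One
application of the pigeonhole principle removes the long unary factors from an
accepted word. The rest is cut into blocks, and the order of the letters in each
block tells the deterministic automaton which state comes next. For an alphabet
of $m$ letters, the degree of the polynomial drops from $O(m^3)$ to
$(m+1)(m+3)$. The bounds for two-way automata and for context-free grammars
follow.

\medskip\noindent
\textbf{Keywords:} finite automaton, determinization, Parikh equivalence,
descriptional complexity, context-free grammar
\end{quotation}

\section{Introduction}

Removing nondeterminism from a one-way finite automaton with $n$ states may take
$2^n$ states~\cite{RS59,MF71}. Over a one-letter alphabet the cost is only
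$e^{\Theta(\sqrt{n\ln n})}$, by a theorem of Chrobak~\cite{Chr86}.

Lavado, Pighizzini, and Seki~\cite{LPS13} proved that the smaller bound holds
over every fixed alphabet if languages are compared up to the order of the
letters in their words, that is, up to Parikh equivalence~\cite{Par66}. The heart
of their work is that only the unary words are expensive: if every accepted word
contains two different letters, then the cost is polynomial.

Their proof starts from a theorem of Kopczy\'nski and To~\cite{KT10}, which
writes the Parikh image of an automaton as a union of polynomially many linear
sets with small offsets and linearly independent generators. The proof of this
normal form in~\cite{To10} uses Carath\'eodory's theorem and bounds on minimal
solutions of integer programs. In~\cite{LPS13} the linear sets are then split
until distinct nonunary vectors can be chosen below their offsets, these vectors
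are written in a prefix code, and a determinant argument gives the generators of
each set distinct first letters. We are not aware of any other proof of the
polynomial bound, and so we ask:

\begin{quote}
\emph{Can the deterministic automaton simply follow a computation of the
nondeterministic one, with no description of the Parikh image prepared in
advance?}
\end{quote}

We show that it can. A long word containing two different letters has many
permutations, enough to name any state of the simulated automaton. So we cut an
accepted word into blocks of equal length, and we permute each block to name the
state reached at its end. The deterministic automaton reads the name, counts the
letters of the block, and checks that the move is possible. The only obstacle is
a unary block, which cannot name anything. We remove it by shortening long unary
factors modulo the length of one cycle per letter, and we put the deleted letters
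at the end of the input, where modular counting suffices.

The whole proof of the polynomial bound consists of Lemma~\ref{lem:short} and
Theorem~\ref{thm:nonunary}. The lemma also disposes of the unary words, so the
tight bound for arbitrary automata needs just one outside fact, Landau's estimate
for the largest order of a permutation.

Two ingredients come from earlier work. The use of the position of a letter to
announce a nondeterministic choice is due to~\cite{LPS13}, see in particular
Example~3.1 there, and so is the separation of unary from nonunary words. In that
paper the choice is announced once, to select a linear set. Announcing a choice
in every block is what makes the linear sets unnecessary. Shortening a path
modulo the length of a cycle that it meets is a standard technique for unary
automata; see~\cite{Gef07,Gaw11,Saw13} for arguments of this kind and~\cite{To09}
for a correction to Chrobak's original proof.

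In the last two technical sections we recover the remaining results
of~\cite{LPS13}, on context-free grammars and two-way automata. For grammars we
follow that paper in importing two theorems from~\cite{EGKL11,PSW02}, but we no
longer need a grammar for the nonunary words.

\section{Preliminaries}

We fix an alphabet $\Sigma$ of $m\ge1$ letters. Asymptotic notation refers to
fixed~$m$, except where the dependence on $m$ is displayed. The \emph{Parikh
image} of a word $w$ is the vector $\psi(w)\in\N^\Sigma$ whose component
$\psi(w)[a]=|w|_a$ is the number of occurrences of $a$ in~$w$. Languages $L$ and
$L'$ are \emph{Parikh equivalent} if $\psi(L)=\psi(L')$, and the term is applied
to automata and grammars through their languages.

A word is \emph{unary} if it belongs to $a^*$ for some letter $a$, and
\emph{nonunary} otherwise. The set of nonunary words of $L$ is denoted by $L_0$.
The \emph{lead} of a word is the length of its longest unary prefix.

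We write \nfa\ and \dfa\ for one-way nondeterministic and deterministic finite
automata, and \tdfa\ for two-way deterministic ones. A \tdfa\ has its input
between two endmarkers, starts just to the right of the left one, and accepts by
entering a halting final state. A \cnfg\ is a context-free grammar in Chomsky
normal form; its size is its number of variables.

Let $g(n)$ be the largest least common multiple of a family of positive integers
whose sum is at most~$n$.

\begin{theorem}[Landau~\cite{Lan03}]\label{thm:landau}
$g(n)=e^{(1+o(1))\sqrt{n\ln n}}$.
\end{theorem}

\subsection{A Preliminary Construction}

To treat the nonunary words of a language $L$, it is enough to find a \dfa\ $D$
such that
\begin{equation}\label{eq:between}
\psi(L_0)\subseteq\psi(L(D))\subseteq\psi(L).
\end{equation}
The unary words are then added in the usual way, as in~\cite{LPS13}.

\begin{lemma}\label{lem:union}
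Suppose that a \dfa\ $D$ with $d$ states satisfies~\eqref{eq:between} and that,
for each letter $a$, a \dfa\ with at most $k$ states accepts $L\cap a^*$. Then
$L$ is Parikh equivalent to a \dfa\ with at most $d(mk+2)$ states.
\end{lemma}

\begin{proof}
Join the $m$ unary automata by a new initial state, from which the first input
letter selects one of them, and add a dead state. The result accepts
$L\setminus L_0$. Its product with $D$ accepts $L(D)\cup(L\setminus L_0)$, whose
Parikh image is $\psi(L)$.
\end{proof}

\section{From 1NFAs to Parikh equivalent 1DFAs}\label{sec:main}

A small example shows both the method and the obstacle.

\begin{example}
Suppose that a \nfa\ can read $aaab$ from a state $s$ along three paths, which
end in $t_1$, $t_2$, and $t_3$. A \dfa\ may take the words
\[
abaa,\qquad aaba,\qquad aaab,
\]
whose leads are $1$, $2$, and $3$, as instructions to go from $s$ to $t_1$,
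$t_2$, and $t_3$, respectively. No such choice can be encoded by permuting
$aaaa$.\qed
\end{example}

Let $A=(Q,\Sigma,\delta,q_0,F)$ be a \nfa\ with $n$ states. An \emph{$a$-cycle}
is a simple cycle of its transition graph with all edges labeled~$a$. For each
letter $a$, fix an inclusion-maximal family $\Cyc_a$ of $a$-cycles no two of
which share a state. By maximality, every $a$-cycle meets a member of $\Cyc_a$.
For $q\in Q$, let $\ell(q)[a]$ be the length of the member of $\Cyc_a$ passing
through $q$, or $0$ if there is none.

Let $B$ be the \nfa\ which runs $A$ and remembers the componentwise maximum of
the vectors $\ell(q)$ over the states visited so far. Its states are the pairs
$(q,p)\in Q\times\{0,\ldots,n\}^\Sigma$, its initial state is
$s_0=(q_0,\ell(q_0))$, and its transitions are
\[
(q,p)\reads{a}\bigl(q',\max(p,\ell(q'))\bigr)
\qquad\text{for } q'\in\delta(q,a).
\]
A state $(q,p)$ is final if $q\in F$, so $L(B)=L(A)$. From now on,
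$s\reads{u}t$ means that $B$ has a path from $s$ to $t$ labeled~$u$. We put
\[
N=n(n+1)^m,\qquad K=2mnN.
\]
Thus $N$ is the number of states of $B$, and $K$ will be the length of a block.
Finally, for a state $t=(q,p)$, let
\[
\Lambda(t)=\{\lambda\in\N^\Sigma\mid
\lambda[a]\in p[a]\,\N\text{ for every } a\in\Sigma\}.
\]

\begin{lemma}\label{lem:short}\leavevmode
\begin{enumerate}
\item[(a)] If $s_0\reads{u}t$ and $t$ is final, then
$\psi(u)+\Lambda(t)\subseteq\psi(L(A))$.
\item[(b)] For every $w\in L(A)$ there are a final state $t$ and a word $u$ with
no unary factor of length $K$ such that $s_0\reads{u}t$ and
$\psi(w)\in\psi(u)+\Lambda(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t=(q,p)$. For each $a$ with $p[a]>0$, the underlying accepting path of
$A$ meets an $a$-cycle of length $p[a]$. This cycle can be inserted any number of
times, independently for different letters.

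(b) Choose a final state $t=(q,p)$ with $s_0\reads{w}t$. Let $u$ be a shortest
word such that $s_0\reads{u}t$ and $\psi(w)\in\psi(u)+\Lambda(t)$, and fix a path
from $s_0$ to $t$ labeled~$u$. Suppose that a segment of this path is labeled
$a^K$. As $K\ge n$, the underlying path of $A$ traverses an $a$-cycle, and
therefore meets a member of $\Cyc_a$. Hence $1\le p[a]\le n$. The segment has
$K+1>N\cdot p[a]$ positions, so two of them carry the same state of $B$ and are
congruent modulo $p[a]$. Deleting the part between them gives a shorter word with
both properties required of $u$, a contradiction.
\end{proof}

We can now prove the polynomial bound. The automaton $A$ is allowed to accept
unary words, which will be convenient later.

\begin{theorem}\label{thm:nonunary}
Let $L$ be accepted by a \nfa\ with $n$ states. Then some \dfa\ $D$ with at most
$(6m)^{m+1}(n+1)^{(m+1)(m+3)}$ states satisfies~\eqref{eq:between}. In
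particular, if $L$ contains no unary word, then $D$ is Parikh equivalent to~$L$.
\end{theorem}

\begin{proof}
Let $A$ be the given automaton, and number the states of $B$ as
$t_1,\ldots,t_N$. We use the following observation.
\begin{quote}
$(*)$\quad A nonunary word of length at least $K$ can be permuted to have any
prescribed lead $j\in\{1,\ldots,2N\}$.
\end{quote}
Indeed, its most frequent letter $a$ occurs at least $K/m\ge2N$ times and some
letter $b\ne a$ also occurs, so we can begin with $a^jb$.

\medskip\noindent\emph{The automaton.}
$D$ works in rounds. It begins each round holding a state $s$ of $B$, initially
$s_0$. It then tries to read a block of $K$ letters, keeping the Parikh image $v$
and the lead $j$ of what it has read in this round.
\begin{enumerate}
\item If the input ends before the block is complete, then $D$ accepts if and
only if $s\reads{u}t$ for some final $t$ and some $u$ with $\psi(u)=v$.
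\item If the block is complete, $j\le N$, and $s\reads{u}t_j$ for some $u$ with
$\psi(u)=v$, then $D$ begins a new round holding~$t_j$.
\item If the block is complete, $N<j\le2N$, and $t=t_{j-N}$ is final, then $D$
reads all the remaining input, continuing to count it in~$v$. It accepts if and
only if $v\in\psi(u)+\Lambda(t)$ for some $u$ with $s\reads{u}t$ and $|u|<2K$.
\end{enumerate}
In all other cases $D$ rejects.

The counters in rule~3 can be kept bounded. Let $t=(q,p)$. Whenever $v[a]$
reaches $3K$, we subtract $p[a]$ from it, or reject if $p[a]=0$. Since
$|u|_a<2K\le3K-p[a]$, this does not change the outcome of the test. So, apart
from a dead state, a state of $D$ consists of $s$, a number $j\le K$, a vector
$v\in\{0,\ldots,3K-1\}^\Sigma$, and a bit telling whether rule~3 is in force. All
the tests depend only on these data. The number of states is at most
\[
2N(K+1)(3K)^m+1\le N(3K)^{m+1}\le(6m)^{m+1}(n+1)^{(m+1)(m+3)}.
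\]

\medskip\noindent\emph{Proof of $\psi(L(D))\subseteq\psi(L)$.}
Suppose that $D$ accepts $z$. Concatenating the words $u$ that witness its
successive rounds, we obtain a word $x$ and a final state $t$ with
$s_0\reads{x}t$ and $\psi(z)\in\psi(x)+\Lambda(t)$. By Lemma~\ref{lem:short}(a),
$\psi(z)\in\psi(L)$.

\medskip\noindent\emph{Proof of $\psi(L_0)\subseteq\psi(L(D))$.}
Let $w\in L_0$. If $|w|<K$, then $D$ accepts $w$ by rule~1. Otherwise take $u$
and $t$ from Lemma~\ref{lem:short}(b), and write $\psi(w)=\psi(u)+\lambda$ with
$\lambda\in\Lambda(t)$. Let $r=\max(1,\lfloor|u|/K\rfloor)$ and cut the path for
$u$ as
\[
s_0\reads{u_1}s_1\reads{u_2}\cdots\reads{u_r}s_r=t,
\]
where $|u_i|=K$ for $i<r$, so that $|u_r|<2K$. Put $z_i=u_i$ for $i<r$, and let
$z_r$ be any word with Parikh image $\psi(u_r)+\lambda$. Then
$\psi(z_1\cdots z_r)=\psi(w)$.

Every $z_i$ is nonunary and has length at least~$K$. For $r=1$ this holds because
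$z_1$ is a permutation of $w$. For $r>1$ it holds because each $u_i$ has length
at least $K$, while $u$ has no unary factor of that length. By $(*)$ we may
therefore permute each $z_i$ with $i<r$ so that its lead is the number of $s_i$,
and permute $z_r$ so that its lead is $N$ plus the number of~$t$. On the
resulting word $z_1\cdots z_r$, the automaton $D$ applies rule~2 to
$z_1,\ldots,z_{r-1}$ and accepts by rule~3, with witness $u_r$.
\end{proof}

For the general case it remains to recognize the unary words. Here we use the
disjointness of the cycles in $\Cyc_a$.

\begin{lemma}\label{lem:unary}
For each letter $a$ there are sets $R_c$ of residues modulo $c$, where $c$ ranges
over the lengths of the cycles in $\Cyc_a$, such that for all $e\ge K$
\[
a^e\in L(A)\iff e\bmod c\in R_c\text{ for some such } c.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:short}, $a^e\in L(A)$ if and only if $e\in d+p[a]\,\N$ for some
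$d<K$ and some final state $(q,p)$ with $s_0\reads{a^d}(q,p)$. For $e\ge K$, the
condition $e\in d+p[a]\,\N$ says that $p[a]>0$ and $e\equiv d\pmod{p[a]}$. Every
positive value of $p[a]$ is the length of a cycle in $\Cyc_a$.
\end{proof}

\begin{theorem}\label{thm:main}
Every \nfa\ with $n$ states is Parikh equivalent to a \dfa\ with at most
$e^{(1+o(1))\sqrt{n\ln n}}$ states. In the worst case,
$e^{(1+o(1))\sqrt{n\ln n}}$ states are also necessary.
\end{theorem}

\begin{proof}
The lengths of the cycles in $\Cyc_a$ add up to at most $n$, so their least
common multiple $P$ is at most $g(n)$. By Lemma~\ref{lem:unary}, $L(A)\cap a^*$
is accepted by a \dfa\ made of a path of $K$ states followed by a cycle of $P$
states. Lemma~\ref{lem:union} and Theorem~\ref{thm:nonunary} now give a Parikh
equivalent \dfa\ with $n^{O(1)}g(n)$ states, and Theorem~\ref{thm:landau} gives
the upper bound.

For the lower bound we recall the classical unary example~\cite{Chr86}. Take
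positive integers with sum at most $n-1$ and least common multiple $M=g(n-1)$. A
\nfa\ which moves from its initial state into one of several disjoint cycles of
these lengths accepts $\{a^e\mid M\nmid e\}$ with at most $n$ states. A Parikh
equivalent \dfa\ must accept exactly this language. It needs $M$ states, because
the words $a^0,\ldots,a^{M-1}$ are pairwise distinguishable.
\end{proof}

For comparison, the polynomial obtained in~\cite{LPS13} for nonunary languages
has degree $3m^3+6m^2$. Over two letters this is $48$, against $15$ in
Theorem~\ref{thm:nonunary}. We have not tried to optimize the degree.

\section{From CFGs to Parikh equivalent 1DFAs}

The passage to grammars uses the same two theorems as in~\cite{LPS13}.

\begin{theorem}[\cite{EGKL11}]\label{thm:egkl}
Every \cnfg\ with $h$ variables is Parikh equivalent to a \nfa\ with $O(4^h)$
states.
\end{theorem}

\begin{theorem}[{\cite[Thms.~6 and 7]{PSW02}}]\label{thm:psw}
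The language of a \cnfg\ with $h$ variables and one terminal letter is accepted
by a \dfa\ with $2^{O(h^2)}$ states. There is a constant $c>0$ such that, for
infinitely many $h$, some such grammar requires $2^{ch^2}$ states.
\end{theorem}

\begin{theorem}\label{thm:cfg}
Every \cnfg\ with $h$ variables is Parikh equivalent to a \dfa\ with $2^{O(h^2)}$
states. If it generates no unary word, then $2^{O(h)}$ states suffice.
\end{theorem}

\begin{proof}
Let $L$ be the generated language. Condition~\eqref{eq:between} depends on $L$
only through $\psi(L)$. Hence Theorems~\ref{thm:egkl} and~\ref{thm:nonunary} give
a \dfa\ with $2^{O(h)}$ states satisfying it, which proves the second claim.
Deleting all productions $X\to b$ with $b$ a letter other than $a$ leaves a
grammar for $L\cap a^*$. The first claim now follows from Theorem~\ref{thm:psw}
and Lemma~\ref{lem:union}.\footnote{With the dependence on $m$ displayed, the two
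bounds are $2^{O(h^2+hm^2)}$ and $2^{O(hm^2)}$. The estimates in~\cite{LPS13}
have $m^4$ in place of $m^2$.}
\end{proof}

Both bounds are tight, as noted in~\cite{LPS13}. For the first, this is the lower
bound in Theorem~\ref{thm:psw}. For the second, repeated doubling generates the
single word $(ab)^{2^{h-3}}$ with $h$ variables, and a \dfa\ for a finite
language has more states than the length of any word it accepts.

\section{Conversions into Parikh equivalent 2DFAs}

A two-way automaton can test the moduli of Lemma~\ref{lem:unary} one after
another, as in~\cite{Chr86}, and so it pays for their sum instead of their least
common multiple. The first statement below is credited in~\cite{LPS13} to
Geffert.

\begin{theorem}\label{thm:twoway}
Every \nfa\ with $n$ states is Parikh equivalent to a \tdfa\ with polynomially
many states in $n$. Every \cnfg\ with $h$ variables is Parikh equivalent to a
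\tdfa\ with $2^{O(h)}$ states.
\end{theorem}

\begin{proof}
Given a \nfa\ $A$, the \tdfa\ first sweeps the input simulating the automaton $D$
of Theorem~\ref{thm:nonunary}, and accepts if $D$ does. Otherwise it makes a
second sweep, in which it rejects nonunary inputs and counts up to $K$. This
decides whether an input $a^e$ with $e<K$ belongs to $L(A)$. If $e\ge K$, it
makes one further sweep for each cycle in $\Cyc_a$, computes $e$ modulo the
length of that cycle, and decides by Lemma~\ref{lem:unary}.

The accepted language is the union of $L(D)$ and the set of unary words of
$L(A)$, so it is Parikh equivalent to $L(A)$. Only $O(mK)$ states are added to
those of $D$, including the states that return the head between sweeps. For
grammars, first apply Theorem~\ref{thm:egkl}.
\end{proof}

The lower bounds again come from unary languages. Some unary \nfa s with $n$
states require \tdfa s with $\Omega(n^2)$ states~\cite[Thm.~6.3]{Chr86}. For
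grammars, $h$ variables suffice to generate $\{a^H\}$ with $H=2^{h-1}$, and the
classical pumping argument for two-way machines~\cite{SHL65} applies. Suppose
that a \tdfa\ with $k<H$ states accepts $a^H$. In each complete traversal of the
input, two of the first $k+1$ cells are first entered in the same state, at some
distance $d\le k$. Repeating the intervening moves $k!/d$ more times gives a
traversal of $a^{H+k!}$ with the same first and last states. The parts of the
computation that do not cross the input are unaffected by its greater length, so
$a^{H+k!}$ is accepted too. Thus $2^{h-1}$ states are necessary.

\section{Conclusion}

We have obtained the bounds of Lavado, Pighizzini, and Seki by following a
computation block by block, without the semilinear normal form on which their
proof depends. The argument also explains why unary words are the expensive ones.
After long unary factors have been shortened, a nonunary word can carry the
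nondeterministic choices in the order of its letters. A unary word has only one
arrangement, so a one-way deterministic automaton must keep track of all the
relevant cycle lengths at once.

\end{document}
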